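# Stable connections of periodic orbits for any number of competing predators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Church, Dai, Hénot, Lappicy and Vassena gave a computer-assisted proof that, for two Holling type II predators and one choice of parameters, the two boundary limit cycles are joined by a family of stable periodic orbits. We prove such a connection for every number $n$ of predators and all distinct half-saturation constants, on an open set of the remaining parameters. The family passes through stable coexistence of all $n$ predators on one prey. For $n=2$ we also find sharp thresholds for stability of the whole connection at both ends of the coexistence range. The proofs use no computer.

## 1. Introduction and results

After scaling out the prey growth rate and the yields, the model of Hsu, Hubbell and Waltman [6] with $n$ predators is
$$
\dot X_j=\Big(\frac{m_jS}{S+a_j}-d_j\Big)X_j=\delta_j\frac{S-L_j}{S+a_j}X_j,\qquad
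\dot S=S\Big(1-\frac S\kappa-\sum_{j=1}^n\frac{X_j}{S+a_j}\Big).\tag{1}
$$
Here $m_j>d_j>0$, $\delta_j=m_j-d_j$ and $L_j=a_jd_j/\delta_j$. For $\kappa>a_j+2L_j$, the $(X_j,S)$-plane contains a unique cycle $\mathcal C_j(\kappa)$ [3].

A periodic orbit is *positive* if all species are present. It is *stable* if all its nontrivial Floquet multipliers in the full system lie inside the unit circle.

### Previous results

Take $n=2$. Butler and Waltman [2] and Smith [12] obtained positive periodic orbits near a boundary cycle. Butler and Waltman left open whether the two boundary cycles are connected by stable orbits.

- Keener [7] treated the case in which $a_2-a_1$ and $L_2-L_1$ are both small.
- Liu, Xiao and Yi [9] found positive relaxation oscillations for fast prey.
- López-Nieto et al. [10] assumed only that $L_2-L_1$ is small. For a range of parameters they found stable orbits near an interior Hopf point. This result is local.
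- Church et al. [4] proved a complete stable connection, parametrized by $\kappa$, for $(a_1,a_2,d_1,d_2,m_1,m_2)=(10,41,0.8,0.5,1,1)$. For other parameters they observed period doubling numerically, and they knew of no evidence for a Neimark–Sacker bifurcation. They proposed the case of more predators as an open problem.

Arbitrarily many species can coexist in specially constructed models [1]. We know of no previous proof of this for (1).

### New results

**Theorem A.** Let $n\ge2$ and $0<a_1<\dots<a_n$. For a nonempty open set of parameters $(m_j,d_j)_{j\le n}$, system (1) has a continuous, piecewise analytic family of periodic orbits $\mathcal P(\kappa)\subset\{X_j\ge0,\ S>0\}$, $\kappa\in[\kappa_-,\kappa_+]$, with the following properties.

1. $\mathcal P(\kappa_-)=\mathcal C_1(\kappa_-)$ and $\mathcal P(\kappa_+)=\mathcal C_n(\kappa_+)$.
2. $\mathcal P(\kappa)$ is stable except at finitely many $\kappa$. At each of these, one predator enters or leaves.
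3. For $\kappa$ in a nonempty open interval, $\mathcal P(\kappa)$ is positive and stable. For $n=2$ this interval is $(\kappa_-,\kappa_+)$.

These conclusions persist under small changes of the $a_j$.

For $n=2$ and $a_1<a_2$, positive periodic orbits require $1<L_2/L_1<a_2/a_1$ [6]. The next two theorems treat the two ends of this range. A *connection* is an analytic family $\mathcal P(\kappa)$, $\kappa\in[\kappa_-,\kappa_+]$, from $\mathcal C_1$ to $\mathcal C_2$ that is positive for $\kappa_-<\kappa<\kappa_+$. Put $\Theta(x)=(\sqrt x-1)/(\sqrt x+1)$.

**Theorem B.** Fix $0<a_1<a_2$ and $\delta_1,\delta_2,L>0$. Let $L_1=L$, $L_2=L+\varepsilon$, and
$$
\varrho=\frac{\delta_2(L+a_2)}{\delta_1(L+a_1)},\qquad
\mathcal N=\frac32\Big(\frac L{L+a_1}-\frac L{L+a_2}\Big)\Theta(\varrho).
$$
For all small $\varepsilon>0$ there is a connection, with $\kappa_-=a_1+2L+O(\varepsilon)$ and $\kappa_+=a_2+2L+O(\varepsilon)$.

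- If $\mathcal N<1$, all its positive orbits are stable.
- If $\mathcal N>1$, a nonreal pair of multipliers crosses the unit circle at exactly two values of $\kappa$. The positive orbits are repelling between these values and stable outside them.

In each case the bound on $\varepsilon$ is locally uniform in the other parameters.

**Theorem C.** Fix $0<a_1<a_2$ and $0<d<m$. Let $m_1=m_2=m$, $d_1=d$, $d_2=d-h$, and
$$
\mathcal F=\frac m2\,\log\frac{a_2}{a_1}\;\Theta\Big(\frac{a_2}{a_1}\Big).
$$
For all small $h>0$ there is a connection, along which $\kappa$ and the prey amplitude are of order $1/h$.

- If $\mathcal F<1$, all its positive orbits are stable.
- If $\mathcal F>1$, they are stable near both ends, but a multiplier passes through $-1$ and is less than $-1$ on a subinterval.

In Theorem C, $L_2/L_1\to a_2/a_1$, and $\mathcal F<1$ when $m$ is small enough. So stable connections exist with both ratios arbitrarily large.

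**Scope.** The bounds on $\varepsilon$ and $h$ are not explicit, so we do not recover the particular parameter point of [4] or its numerical enclosure. For $n\ge3$, the interval we construct in Theorem A(3) is short, and $n-1$ of the populations are small there.

**Method.** We show that the matrix of competitive effects between rare predators on a small cycle is totally positive, whatever its size (Section 4). As in [4], we desingularize the boundary by factoring a constant out of each $X_j$.

## 2. Small periodic orbits

Write $k=1/\kappa$, and let $\langle\cdot\rangle$ be the time average over a periodic orbit. Define
$$
\Phi_j=\Big\langle\frac1{S+a_j}\Big\rangle,\qquad \ell_j=\frac1{\Phi_j}-a_j .
$$
The mean growth rate of predator $j$ is $\delta_j\Phi_j(\ell_j-L_j)$. Thus $\ell_j$ is the value of $L_j$ that makes predator $j$ neutral.

Let $c>0$. Let $\theta$ range over a neighbourhood of the simplex $\{\theta_j\ge0\}$ in the hyperplane $\sum\theta_j=1$. Put
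$$
\beta_j=\frac1{c+a_j},\qquad M_p=\sum_j\theta_j\beta_j^p,\qquad
\tilde\beta=\frac{\sum\theta_j\delta_j\beta_j^2}{\sum\theta_j\delta_j\beta_j}.
$$
For functions of an angle $\varphi$, let $[\cdot]$ be the mean and $\partial^{-1}$ the mean-zero primitive. We seek solutions of (1), with $L_j=\ell_j$, of the form
$$
S=c+2r\cos\varphi,\qquad dt=\frac{u(\varphi)}\omega\,d\varphi,\qquad [u]=1,
$$
$$
X_j=\frac{\theta_jW}{\beta_j}\exp\Big(\frac{\delta_j}\omega\,\partial^{-1}\Big(u\,\frac{S-\ell_j}{S+a_j}\Big)\Big).\tag{2}
$$
Then $\langle f\rangle=[uf]$, and the predator equations hold automatically. If $\theta_j=0$, the value of $L_j$ is irrelevant.

**Lemma 1.** For small $|r|$ such solutions exist, with $u,k,\omega,W$ analytic in $(c,r,\theta,a,\delta)$. The quantities $k,\omega,W$ and all time averages are even in $r$. At $r=0$,
$$
u=1,\qquad W=\frac1{1+cM_1},\qquad k=WM_1,\qquad \omega^2=cW\sum_j\theta_j\delta_j\beta_j.\tag{3}
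$$
Moreover $[u\cos q\varphi]=r^qv_q$ for $q\ge1$, where $v_q$ is analytic and even in $r$.

*Proof.* Work in the Banach algebra of real functions with norm $\sum_q2^{|q|}|\hat f(q)|$. The prey equation is
$$
\mathcal H:=-\frac{2\omega r\sin\varphi}{uS}-1+kS+\sum_j\frac{X_j}{S+a_j}=0.
$$
Determine $W$ by $[\mathcal H]=0$. At $r=0$ this gives $W=1-kc$ and $\mathcal H=0$, so $\mathcal H/(2r)$ is analytic. Modulo constants, its value at $r=0$ is
$$
-\frac{\omega\sin\varphi}{cu}+(k-WM_1)\cos\varphi+\frac W\omega\Big(\sum_j\theta_j\delta_j\beta_j\Big)\partial^{-1}\big(u\cos\varphi-u[u\cos\varphi]\big).
$$
This vanishes at (3). There, its derivatives in $k$ and $\omega$ span exactly the first harmonics.

Its derivative in $u$, projected onto the harmonics $|q|\ge2$, is $(\omega/c)\mathcal L$, where for $q\ge1$
$$
2i\,\mathcal Le^{iq\varphi}=\frac{q+2}{q+1}e^{i(q+1)\varphi}-\frac{q-2}{q-1}e^{i(q-1)\varphi}.
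$$
The last term is omitted for $q\le2$, and negative $q$ follow by conjugation. The first term defines an isomorphism from harmonics $|q|\ge1$ onto harmonics $|q|\ge2$, whose inverse has norm at most $1/2$. The second has norm at most $1/2$. Hence $\mathcal L$ is invertible, and the implicit function theorem applies. Uniqueness and the symmetry $(r,\varphi)\mapsto(-r,\varphi+\pi)$ give evenness.

Let $\mathcal G$ be the ring of formal series $\sum r^pf_p(\varphi)$ in which $f_p$ is a trigonometric polynomial of degree at most $p$. It contains $S$ and is preserved by the operations used to form $\mathcal H$.

Write $u=\sum r^pu_p$, and suppose that $\deg u_l\le l$ for $l<p$. The coefficient of $r^{p+1}$ in $\mathcal H=0$ shows that $\mathcal Lu_p$ has degree at most $p+1$. By injectivity and a dimension count, $\mathcal L$ maps the harmonics $1\le|q|\le p$ onto the harmonics $2\le|q|\le p+1$. So $\deg u_p\le p$. Thus $u\in\mathcal G$, and the last assertion follows. ∎

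**Lemma 2.** At $r=0$ we have $v_1=\tilde\beta-2/(3c)$. Suppose in addition that all $\delta_j$ equal $\delta$, and put $\nu=\delta/\omega$. Then, at $r=0$, $v_q$ depends on $\theta$ only through $M_1,\dots,M_{q+1}$, and
$$
\frac{\partial v_q}{\partial M_{q+1}}=(-1)^{q+1}\frac{cW(q+1)}{\omega(q+2)}\,\operatorname{Im}\prod_{l=1}^{q+1}\Big(1+\frac{i\nu}l\Big).\tag{4}
$$

*Proof.* The map $\sum r^pf_p\mapsto\sum\hat f_p(p)z^p$ is a ring homomorphism $\mathcal G\to\mathbb C[[z]]$. It sends $S$ to $c+z$, sends $-2r\sin\varphi$ to $iz$, and sends quantities independent of $\varphi$ to their values at $r=0$. It turns $\partial^{-1}$ into $-i\int_0^z(\cdot)\,dz/z$.

Let $U=1+\sum U_qz^q$ be the image of $u$, so that $v_q|_{r=0}=\operatorname{Re}U_q$. With $\nu_j=\delta_j/\omega$, the prey equation becomes
$$
\frac{i\omega z}{(c+z)U}=W-kz-W\sum_j\frac{\theta_j}{1+\beta_jz}\exp\Big(-i\nu_j\int_0^z\frac{\beta_jU(\zeta)}{1+\beta_j\zeta}\,d\zeta\Big).
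$$
If $U$ is replaced by $1$, the $j$-th summand is $\theta_j(1+\beta_jz)^{-1-i\nu_j}$. Compare coefficients of $z^{q+1}$, using $W\sum\theta_j\nu_j\beta_j=\omega/c$:
$$
\frac{i\omega}c\,\frac{q+2}{q+1}\,U_q=W\sum_j\theta_j(-\beta_j)^{q+1}\prod_{l=1}^{q+1}\Big(1+\frac{i\nu_j}l\Big)+E_q .
$$
Here $E_1=-i\omega/c^2$. For equal $\delta_j$, the term $E_q$ is a polynomial in $U_1,\dots,U_{q-1},M_1,\dots,M_q$, whose coefficients depend on $\theta$ only through $M_1$. Induction on $q$ and taking imaginary parts prove both claims. ∎

Put
$$
\bar S=\langle S\rangle,\qquad s=\langle(S-\bar S)^2\rangle=2r^2+O(r^4),\qquad b_j=\frac1{\bar S+a_j},\qquad \Gamma=\frac1c-\frac32\tilde\beta .
$$
Let $D$ be the time average of the divergence of (1), with all $L_j=\ell_j$. The remainders below are analytic in $(c,r^2,\theta)$, so they may be differentiated.

**Lemma 3.** We have
$$
\ell_j=\bar S-b_js+\big(\Gamma b_j^2-\tfrac12b_j^3\big)s^2+O(s^3),\tag{5}
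$$
$$
D=-sWM_2\Big(1-\frac{3c}2\Big(\frac{M_3}{M_2}-\tilde\beta\Big)\Big)+O(s^2).\tag{6}
$$
If only predator $j$ is present, then
$$
\kappa=a_j+2\ell_j+s/\ell_j+O(s^2).\tag{7}
$$

*Proof.* Let $x=S-\bar S$. Lemma 1 gives $\bar S=c+2r^2v_1$ and $\langle(S-c)^3\rangle=6r^4v_1+O(r^6)$. By Lemma 2, up to $O(s^3)$,
$$
\langle x^3\rangle=-\tfrac32v_1s^2=\Gamma s^2,\qquad \langle x^4\rangle=\tfrac32s^2,\qquad \langle x^5\rangle=0.
$$
Hence $\Phi_j=b_j\big(1+b_j^2s-\Gamma b_j^3s^2+\frac32b_j^4s^2\big)+O(s^3)$. Inverting gives (5).

Put $w_j=X_j/(S+a_j)$ and $W_p=\sum\langle w_j\rangle b_j^p=WM_p+O(s)$. The identities $\langle\dot X_j\rangle=0$ and $\langle x\dot S/S\rangle=0$ give
$$
\langle w_jx\rangle=(\ell_j-\bar S)\langle w_j\rangle,\qquad \sum_j\langle w_jx\rangle=-ks.
$$
With (5), this yields
$$
k=W_1-s\big(\Gamma W_2-\tfrac12W_3\big)+O(s^2).\tag{8}
$$
All per capita growth rates have mean zero, so $D=-k\bar S+\sum\langle w_jS/(S+a_j)\rangle$. Insert
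$$
\frac S{S+a_j}=\bar Sb_j+(1-\bar Sb_j)(b_jx-b_j^2x^2)+O(r^3).
$$
Using evenness in $r$, we get
$$
D=\bar S(W_1-k)-2s(W_2-\bar SW_3)+O(s^2)=s\big((c\Gamma-2)W_2+\tfrac32cW_3\big)+O(s^2),
$$
which is (6).

For a single predator, $\langle w_j\rangle=1-k\bar S$. Then (8) gives $\kappa=a_j+2\bar S+s(\Gamma-b_j/2)+O(s^2)$, and (7) follows from (5). ∎

## 3. Proof of Theorem B

**Existence.** Write $\theta=(1-\vartheta,\vartheta)$. By (5), we can solve $\ell_1=L$, $\ell_2=L+\varepsilon$ for $(c,r^2)$, analytically in $\vartheta\in[0,1]$, small $\varepsilon$, and the other parameters. In this section, evaluate $\beta_j$ at $c=L$. Then
$$
s=\frac\varepsilon{\beta_1-\beta_2}+O(\varepsilon^2),\qquad
\kappa=L+\frac1{(1-\vartheta)\beta_1+\vartheta\beta_2}+O(\varepsilon).\tag{9}
$$
So $\partial_\vartheta\kappa>0$. By (2), the orbits are positive for $0<\vartheta<1$, and they are $\mathcal C_1$ and $\mathcal C_2$ at $\vartheta=0$ and $\vartheta=1$. This is the connection.

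**No interior multiplier equals 1.** Let $T$ be the period and $\mu_1,\mu_2$ the nontrivial multipliers. As $\varepsilon\to0$, the orbit shrinks to an equilibrium with eigenvalues $0,\pm i\omega$. Therefore $\mu_1,\mu_2\to1$ uniformly in $\vartheta$.

The function $\chi=(1-\mu_1)(1-\mu_2)$ is a polynomial in the trace and determinant of the monodromy matrix. It is even in $r$, hence analytic in $(\vartheta,\varepsilon)$. It vanishes at $\varepsilon=0$. It also vanishes at $\vartheta=0,1$, where the absent predator is neutral. Thus
$$
\chi=\varepsilon\,\vartheta(1-\vartheta)\,\tilde\chi(\vartheta,\varepsilon)
$$
with $\tilde\chi$ analytic. We show that $\tilde\chi(\cdot,0)>0$ on $[0,1]$.

Fix $\vartheta\in(0,1)$, and set
$$
z=\frac{\log X_2}{\delta_2\beta_2}-\frac{\log X_1}{\delta_1\beta_1}.
$$
At $\varepsilon=0$, with $k$ and $W=1-kL$ fixed, there is a line of equilibria $S=L$, $X_j=W\theta'_j/\beta_j$, where $\theta_1'+\theta_2'=1$. It is parametrized by $z$. Let $z_0$ correspond to $\theta'=\theta$.

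Near $z_0$, the nonzero eigenvalues $\lambda(z),\bar\lambda(z)$ have sum $\tau(z)=L\big(W\sum\theta_j'\beta_j-k\big)$. Hence $\tau(z_0)=0$ and
$$
-\tau'(z_0)=LW(\beta_1-\beta_2)\Big(\frac1{\delta_2\beta_2\vartheta}+\frac1{\delta_1\beta_1(1-\vartheta)}\Big)^{-1}.\tag{10}
$$
On the level sets of $z$, choose a complex coordinate $\zeta$ that vanishes on the line, diagonalizes the linear part, and satisfies $S-L=\zeta+\bar\zeta+O(|\zeta|^2)$. Then
$$
\dot\zeta=\lambda(z)\zeta+O(|\zeta|^2+\varepsilon),\qquad
\dot z=-\varepsilon+(\beta_1-\beta_2)(\zeta+\bar\zeta)^2+O(|\zeta|^3+\varepsilon|\zeta|).
$$
Put $\zeta=\sqrt\varepsilon\,\rho e^{i\psi}$ and $z=z_0+\sqrt\varepsilon\,\hat z$. The constant and quadratic terms of $\dot\zeta$ contribute only odd harmonics of $\psi$ to $\dot\rho$, and these integrate to zero. So, in $C^1$ on compact subsets of $\{\rho>0\}$, the return map to $\psi=0$ is
$$
(\rho,\hat z)\mapsto(\rho,\hat z)+\sqrt\varepsilon\,T\Big(\tfrac12\tau'(z_0)\rho\hat z,\ 2(\beta_1-\beta_2)\rho^2-1\Big)+O(\varepsilon).
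$$
By (2) and (9), our orbit gives a fixed point in such a compact set. This point must tend to $\hat z=0$, $2(\beta_1-\beta_2)\rho^2=1$. Therefore $\chi=-\varepsilon T^2\tau'(z_0)+o(\varepsilon)$.

By (10), $\tilde\chi(\cdot,0)$ has a positive lower bound on $(0,1)$, hence on $[0,1]$. So $\chi>0$ on the whole open connection for small $\varepsilon$.

**Stability.** The multipliers are therefore either nonreal conjugates, or positive and on the same side of $1$. Their product is $e^{TD}$. Both lie inside the unit circle if $D<0$, and both lie outside if $D>0$. If $D=0$, they are nonreal and lie on the circle.

With $t=\vartheta\beta_2^2/((1-\vartheta)\beta_1^2)$, we have
$$
\frac{M_3}{M_2}-\tilde\beta=(\beta_1-\beta_2)\Big(\frac1{1+t}-\frac1{1+\varrho t}\Big)=\frac{(\beta_1-\beta_2)(\varrho-1)}{1+\varrho+\varrho t+1/t}.
$$
If $\varrho\le1$, this is nonpositive. If $\varrho>1$, it vanishes at both ends and has a single critical point, where it equals $(\beta_1-\beta_2)\Theta(\varrho)$.

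By (6), $\lim_{\varepsilon\to0}D/\varepsilon$ is negative on $[0,1]$ if $\mathcal N<1$. If $\mathcal N>1$, it has exactly two zeros, both simple, and is positive between them. These properties persist for small $\varepsilon$, locally uniformly in the parameters. ∎

*Consistency check (not used in any proof).* At the parameters of [4], formulas (7) and (9) without remainders give the endpoints $93.27$ and $126.27$. The values in [4] are $93.05$ and $126.31$.

## 4. Total positivity

Fix $a_1<\dots<a_n$ and put $L=a_1$. Take all $\delta_j=\delta$, where
$$
\sqrt{3\delta}\,\sum_{l=1}^{n-1}\frac1l<\pi.\tag{11}
$$
Consider the orbit of Lemma 1 with $\theta=(1,0,\dots,0)$, $\ell_1=L$ and $r>0$ small. It is a cycle $\mathcal C_1$.

At $r=0$, (3) gives $\nu=\sqrt{3\delta}$. By (11), the product in (4) has argument in $(0,\pi)$ for $q\le n-2$. So its imaginary part is positive.

Near this orbit, use the coordinates $(\log r,c,\theta_2,\dots,\theta_n)$. We have $\partial_c\Phi_1<0$. By (7), $k$ has negative derivative in $r$ at fixed $\Phi_1$. Hence
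$$
\Delta_\emptyset:=\det\frac{\partial(k,\Phi_1)}{\partial(\log r,c)}>0 .
$$
We may therefore define
$$
G_{ij}=\frac{\partial\Phi_i}{\partial\theta_j}\Big|_{k,\Phi_1\text{ fixed}},\qquad 2\le i,j\le n .
$$

**Proposition 4.** For small $r>0$, the matrix $G$ is totally positive: all its minors are positive.

*Proof.* Let $I,J\subset\{2,\dots,n\}$ have $N-1\ge1$ elements each. By Schur's formula, $\det G_{IJ}=\Delta_{IJ}/\Delta_\emptyset$, where
$$
\Delta_{IJ}=\det\frac{\partial(k,\Phi_1,\Phi_I)}{\partial(\log r,c,\theta_J)}.
$$
We find the leading term of $\Delta_{IJ}$ as $r\to0$.

Let $(c_0,r_0)$ be the point at which we differentiate, and put $y=(S-c_0)/r_0$. At that point, for any smooth $f$,
$$
d\langle f(y)\rangle=[uf'(y)]\,\frac{dc}r+[u\,yf'(y)]\,d\log r+[f(y)\,du].\tag{12}
$$
Define monic polynomials $C_p$ by $C_p(2\cos\varphi)=2\cos p\varphi$, and set
$$
\Pi_1=y,\qquad \Pi_2=\frac{y^2}2,\qquad \Pi_p=\frac{C_p}p-\frac{C_{p-2}}{p-2}\quad(p\ge3).
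$$
Then $\Pi_p$ has leading coefficient $1/p$, and $\Pi_p'=C_{p-1}$ for $p\ge2$.

Put $\xi_p=r^{2-p}\,d\langle\Pi_p(y)\rangle$, and let $d_\theta$ denote the differential in $\theta$ alone. Apply (12), using $[uC_q]=2r^qv_q$ and $yC_{p-1}=C_p+C_{p-2}$:
$$
\begin{aligned}
\xi_1&=dc+O(r^2),\\
\xi_2&=2\,d\log r+O(1)\,dc+O(r^2),\\
\xi_{q+2}&=-\tfrac2q\,d_\theta v_q+O(1)\,dc+O(1)\,d\log r+O(r^2)\qquad(q\ge1).
\end{aligned}
$$
By (3), $dk=W^2\,d_\theta M_1+O(1)\,dc+O(r^2)$.

At $r=0$ and for $q\le n-2$, Lemma 2 shows that $-d_\theta v_q$ is a positive multiple of $(-1)^qd_\theta M_{q+1}$, modulo $d_\theta M_1,\dots,d_\theta M_q$. Consequently $dk\wedge\xi_1\wedge\dots\wedge\xi_N$ tends to a positive multiple of
$$
(-1)^{1+(N-1)(N-2)/2}\;d\log r\wedge dc\wedge d_\theta M_1\wedge\dots\wedge d_\theta M_{N-1}.\tag{13}
$$

Next expand $1/(S+a_i)=\sum_p(-r)^p\beta_i^{p+1}y^p$ through degree $n^2$, and rewrite it in the basis $1,\Pi_1,\Pi_2,\dots$. Bounding the remainder by (12) gives
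$$
d\Phi_i=\sum_{p=1}^{n^2}(-1)^p\,p\,\big(\beta_i^{p+1}+o(1)\big)\,r^{2p-2}\,\xi_p+O(r^{n^2}).
$$
All the $\xi_p$ are bounded. In the wedge product over $i\in\{1\}\cup I$, the lowest power of $r$ is $r^{N(N-1)}$, and it comes only from the indices $p=1,\dots,N$.

Let $V_I=\det(\beta_i^{p-1})_{i\in\{1\}\cup I,\ 1\le p\le N}$ be the Vandermonde determinant. The limiting coefficient of $r^{N(N-1)}\xi_1\wedge\dots\wedge\xi_N$ is a positive multiple of $(-1)^{N(N+1)/2}V_I$. Also $\partial M_p/\partial\theta_j=\beta_j^p-\beta_1^p$, so
$$
\det\frac{\partial(M_1,\dots,M_{N-1})}{\partial\theta_J}=V_J.
$$
Together with (13), the total exponent of $-1$ is
$$
1+\tfrac12(N-1)(N-2)+\tfrac12N(N+1)=N^2-N+2,
$$
which is even. Therefore
$$
\Delta_{IJ}=r^{N(N-1)}\big(C\,V_IV_J+o(1)\big),\qquad C>0.
$$
Since $\beta_1>\dots>\beta_n$, the determinants $V_I$ and $V_J$ have nonzero limits of the same sign. There are finitely many minors, so the proposition follows. ∎

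## 5. Proof of Theorem A

We use two classical results.

- **Gantmacher–Krein [5].** A square matrix all of whose minors are positive has only real, positive eigenvalues.
- **Robinson [11].** Let $F(Z,p)$ be $C^1$, with $F(0,p_0)=0$, and let all principal minors of $D_ZF(0,p_0)$ be positive. For $p$ near $p_0$, the problem $Z_j\ge0$, $F_j\ge0$, $Z_jF_j=0$ (for all $j$) has exactly one solution in a fixed neighbourhood of $0$. This solution is continuous in $p$.

### Step 1. A degenerate connection

Keep the parameters of Section 4, and put $L_1=L$ and $L_n=L+\varepsilon$. For predators $1$ and $n$ we have $\mathcal N<3/4$. So Theorem B gives a connection $\mathcal P^*(\kappa)$ from $\mathcal C_1$ to $\mathcal C_n$ that is stable within their subsystem. By the local uniformity in Theorem B, this proves the case $n=2$.

Now let $n\ge3$, and let $\kappa_0$ be the left endpoint of $\mathcal P^*$. For $1<j<n$, set $L_j$ equal to the value of $\ell_j$ on $\mathcal C_1(\kappa_0)$. All predators are then neutral on this cycle. We claim that for small $\varepsilon$:

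**(a)** For $\kappa$ slightly below $\kappa_0$, predators $2,\dots,n$ have negative mean growth rate on $\mathcal C_1(\kappa)$.

**(b)** For $\kappa>\kappa_0$, including the right endpoint, predators $2,\dots,n-1$ have negative mean growth rate on $\mathcal P^*(\kappa)$.

Evaluate $\beta_j$ at $c=L$. Along $\mathcal C_1$, (5) and (7) show that both $\ell_j=L+(\beta_1-\beta_j)s+O(s^2)$ and $\kappa$ increase strictly with $s$. This proves (a).

Along $\mathcal P^*$, the quantities $\ell_1$ and $\ell_n$ are constant. By (5) and (9), the $\vartheta$-derivatives of $\bar S$, $s$ and $b_j$ are $O(\varepsilon^2)$. Write $\beta_j=t\beta_1+(1-t)\beta_n$ and apply (5):
$$
\partial_\vartheta\ell_j=\partial_\vartheta\big(\ell_j-t\ell_1-(1-t)\ell_n\big)
=-\tfrac32(\beta_j-\beta_1)(\beta_j-\beta_n)\,s^2\,\partial_\vartheta\tilde\beta+O(\varepsilon^3).
$$
This is negative on $[0,1]$, because $\partial_\vartheta\tilde\beta<0$ there. This proves (b).

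Fix $\varepsilon$ so small that (a), (b) and Proposition 4 hold. Let $\pi$ denote the vector of all parameters other than $\kappa$, and let $\pi_0$ be its present value.

### Step 2. Reduction to a complementarity problem

Put $Z=(X_2,\dots,X_n)$. On a section $\{S=\text{const}\}$ transverse to $\mathcal C_1(\kappa_0)$, the return map has the form
$$
(X_1,Z)\mapsto\big(f,\ (Z_je^{\Lambda_j})_{j\ge2}\big).
$$
Here $\Lambda_j$ is the integral of the per capita growth rate of predator $j$. Both $f$ and $\Lambda$ are analytic in $(X_1,Z,\kappa,\pi)$.

At the base point, $\Lambda=0$, and $f_{X_1}=e^{TD}\in(0,1)$ by (6). Solve $f=X_1$ for $X_1$ and substitute into $\Lambda$. This defines $\lambda(Z,\kappa,\pi)$.

At $Z=0$ the orbit does not depend on $\mathbf L=(L_2,\dots,L_n)$. Hence, at the base point, $\lambda_{\mathbf L}$ is diagonal with negative diagonal entries.

The orbits of Lemma 1 with $k$ and $\Phi_1$ fixed satisfy $\lambda=0$ when $L_j=\ell_j$. Differentiate this identity in $\theta_2,\dots,\theta_n$ at the base point:
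$$
\lambda_Z\,Z_\theta=\lambda_{\mathbf L}\operatorname{diag}(\Phi_j^{-2})\,G.
$$
By (2), $Z_\theta$ is diagonal with positive diagonal entries. So $Q:=-\lambda_Z$ is totally positive, by Proposition 4.

By Robinson's theorem, for $(\kappa,\pi)$ near $(\kappa_0,\pi_0)$ the problem
$$
Z_j\ge0,\qquad \lambda_j\le0,\qquad Z_j\lambda_j=0\qquad(2\le j\le n)\tag{14}
$$
has a unique small solution $Z(\kappa,\pi)$, and this solution is continuous. It gives a periodic orbit $\mathcal P(\kappa)$.

### Step 3. Stability

Let $I=\{j:Z_j>0\}$ and $\mathcal Z=\operatorname{diag}(Z_j)_{j\in I}$. The absent predators contribute the multipliers $e^{\lambda_j}$, $j\notin I$. The other multipliers are the eigenvalues of
$$
\begin{pmatrix}f_{X_1}&f_Z\\ \mathcal Z\Lambda_{X_1}&\mathrm{Id}+\mathcal Z\Lambda_Z\end{pmatrix},
$$
where the indices of $Z$ and $\Lambda$ are restricted to $I$.

The graph $dX_1=H\,dZ_I$ of a row vector $H$ is invariant under this matrix if
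$$
f_{X_1}H+f_Z=H+H\mathcal Z(\Lambda_Z+\Lambda_{X_1}H).
$$
The implicit function theorem gives a solution $H=f_Z/(1-f_{X_1})+O(|Z|)$. On this graph the matrix acts as $\mathrm{Id}-\mathcal Z\tilde Q$, where
$$
\tilde Q=-(\Lambda_Z+\Lambda_{X_1}H)\longrightarrow Q_{II}\quad\text{as }(\kappa,\pi)\to(\kappa_0,\pi_0).
$$
So $\tilde Q$ is totally positive near the base point. Hence so is $\mathcal Z\tilde Q$, whatever the relative sizes of the $Z_j$. Its eigenvalues are small, and they are positive by Gantmacher–Krein. The corresponding multipliers therefore lie in $(0,1)$. The one remaining multiplier is $f_{X_1}+O(|Z|)\in(0,1)$.

Thus, after shrinking the neighbourhood, $\mathcal P(\kappa)$ is stable unless $Z_j=\lambda_j=0$ for some $j$. Call such values of $\kappa$ *exceptional*.

### Step 4. Choice of parameters

For each $I\subset\{2,\dots,n\}$, the equations $\lambda_j=0$ for $j\in I$ and $Z_j=0$ for $j\notin I$ define a unique local analytic branch, because $Q_{II}$ is invertible. On this branch, let $\psi^I(\kappa,\pi)$ have components $Z_j$ for $j\in I$ and $\lambda_j$ for $j\notin I$.

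The matrix $\partial\psi^I/\partial\mathbf L$ is invertible at the base point. Indeed, $d\psi^I=0$ forces $dZ=0$ and $d\lambda=0$, and so $\lambda_{\mathbf L}\,d\mathbf L=0$.

Fix a small $\eta>0$ such that this invertibility, Steps 2 and 3, and (a) apply for $|\kappa-\kappa_0|\le2\eta$. Also require $\mathcal P^*(\kappa_0+\eta)$ to lie in the uniqueness neighbourhood of (14).

By Sard's theorem, in its parametric transversality form, almost every $\mathbf L$ near its base value has the following property. For every $I$, on $|\kappa-\kappa_0|\le\eta$, the components of $\psi^I$ have only simple zeros, and no two of them vanish together. This property is open in $\pi$.

For $I=\{2,\dots,n\}$, the values of $\mathbf L$ for which all components of $\psi^I(\kappa_0,\pi)$ are positive form an open set that accumulates at the base value. So there is a nonempty open set of $\pi$, arbitrarily close to $\pi_0$, with both properties.

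For such $\pi$, the orbit $\mathcal P(\kappa)$ is positive and stable for $\kappa$ near $\kappa_0$. There are only finitely many exceptional values.

At an exceptional value with support $I$, exactly one $j\notin I$ has $\lambda_j=0$, and $\psi_j^I$ changes sign there. On one side, branch $I$ solves (14). On the other side it does not, so by continuity the support is $I\cup\{j\}$. Thus exactly one predator enters or leaves.

### Step 5. Gluing

Take $\pi$ close enough to $\pi_0$. By (a) and uniqueness in (14), $\mathcal P(\kappa_0-\eta)=\mathcal C_1(\kappa_0-\eta)$.

By Theorem B, the connection $\mathcal P^*$ persists, depends continuously on $\pi$, and remains stable within its subsystem. Property (b) persists on its compact part $\kappa\ge\kappa_0+\eta$. That part is therefore stable in the full system, except at its endpoint $\mathcal C_n(\kappa_+)$.

By uniqueness in (14), $\mathcal P=\mathcal P^*$ near $\kappa_0+\eta$. Extend $\mathcal P$ by $\mathcal P^*$, and let $\kappa_-$ be the first exceptional value above $\kappa_0-\eta$. This family has properties 1–3. ∎

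### A consequence

Section 1.1 of [4] asks for which pairs $(M,N)$ with $M\ge N$ it is possible for $M$ predators to coexist on $N$ logistic prey in the system
$$
\dot X_j=(g_j-d_j)X_j,\qquad \dot S_i=\gamma(S_i^0-S_i)S_i-\sum_jc_{ij}g_jX_j,\qquad g_j=\min_if_{ij}(S_i).
$$
Here the $f_{ij}$ are of Holling type II and $\sum_ic_{ij}=1$.

**Corollary.** For all $M\ge2$ and $N\ge1$, there are parameters for which this system has a stable positive periodic orbit.

*Proof.* Take a stable positive orbit from Theorem A with $n=M$. Set $f_{ij}(S)=m_jS/(S+a_j)$, $c_{ij}=1/N$, $\gamma=1/\kappa$ and $S_1^0=\kappa$. Where $S_1$ is the smallest prey density, $(X,S_1)$ obeys (1) after rescaling the $X_j$.

For $i\ge2$, take $S_i^0$ large. The periodically forced equation for $S_i$ then preserves and uniformly contracts $[\frac34S_i^0,S_i^0]$. So it has an exponentially attracting periodic solution lying above $\max S_1$. The linearization of the full system is block triangular, which gives stability. ∎

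In this construction only the first prey is limiting.

## 6. Proof of Theorem C

One-dimensional approximations of the return map of (1), of the kind obtained below, go back to Eirola, Osipov and Söderbacka; see [8]. We need a $C^1$ limit that is uniform up to both boundary planes, and we prove it directly.

Put $\kappa=K/h$, with $K$ in a compact subset of $(0,\infty)$, so that $k=h/K$. For constant $\theta=(1-\vartheta,\vartheta)$, write
$$
\sigma=kS,\qquad kX_j=\theta_je^{y_j},\qquad p_j=\frac\sigma{\sigma+ka_j}.
$$
Then
$$
\dot\sigma=\sigma(1-\sigma)-\sum_j\theta_je^{y_j}p_j,\qquad \dot y_j=mp_j-d_j.\tag{15}
$$
Let $x=\sum\theta_je^{y_j}$. For $\sigma>0$, the limit as $h\to0$ is
$$
\dot\sigma=\sigma(1-\sigma)-x,\qquad \dot x=(m-d)x.\tag{16}
$$

On the unstable manifold of the saddle $(\sigma,x)=(1,0)$ in $x>0$, we have $\dot\sigma<0$, since $\ddot\sigma<0$ wherever $\dot\sigma=0$. As $x$ grows exponentially, this manifold crosses $\sigma=1/2$ at some $x=x_*$ and then crosses $\sigma=0$ transversally. For $x_0$ near $x_*$, let $\xi(x_0)$ be the value of $x$ at which the orbit of (16) through $(1/2,x_0)$ meets $\sigma=0$.

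Start (15) at $\sigma=1/2$, $y_1=y_2=\log x_0$. At the next downward crossing of $\sigma=1/2$, let $x_1$ be the value of $x$ and $Y$ the value of $y_2-y_1$.

**Lemma 5.** Put $B=\dfrac{\xi(x_0)}d\Big(\dfrac{1-\vartheta}{a_1}+\dfrac\vartheta{a_2}\Big)$. As $h\to0$,
$$
x_1\to x_*,\qquad Y\to Y_0:=\frac{mB}{m-d}\big(K-d(a_2-a_1)\big)-m\log\frac{a_2}{a_1}.
$$
The convergence is in $C^1$ with respect to $(x_0,\vartheta,K)$, uniformly for $\vartheta\in[0,1]$.

*Proof.* Put $\varpi=\exp(-h^{-1/2})$. All limits below are in $C^1$. Call a quantity *negligible* if it and its first derivatives are $O(h^l)$ for every $l$.

*Stage 1: $\sigma$ falls from $1/2$ to $\varpi$.* Use $\sigma$ as the independent variable:
$$
\frac{dy_j}{d\sigma}=\frac{m\,p_j/p_1-d_j(1+ka_1/\sigma)}{(\sigma+ka_1)(1-\sigma)-\sum_i\theta_ie^{y_i}p_i/p_1}.
$$
Near the limiting orbit, the denominator is negative and bounded away from zero. For small $\sigma$ this follows from $p_2/p_1\ge a_1/a_2$, and elsewhere it follows from (16).

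The right side and its first derivatives in $(y,\vartheta,K)$ therefore differ from their limits by $O(h/\sigma)$. We have $\int_\varpi^{1/2}h\,d\sigma/\sigma=O(\sqrt h)$. By Gronwall's inequality for the equation and its variational equation, $y_j\to\log\xi(x_0)$ at the end of this stage.

*Truncation in Stages 2 and 3.* In the next two stages we use the coordinates $(\log\sigma,y_1,y_2)$ and discard negligible terms from the vector field. The truncated fields have first and second derivatives of size $O(1/h)$. Their Jacobians are triangular with nonpositive diagonal. So, over times $O(1/h)$, the forward propagators of their variational equations are bounded by a power of $1/h$.

By variation of constants, the discarded terms change the solutions by a negligible amount. The same holds for the exit times, since both exits are crossed with speed bounded away from zero.

*Stage 2: until $\sigma$ returns to $\varpi$.* The truncated equations are
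$$
\dot y_j=-d_j,\qquad \frac d{dt}\log\sigma=1-\frac1k\sum_j\frac{\theta_je^{y_j}}{a_j}.
$$
Here $\log\sigma$ is convex in time. It returns to its initial value with speed $1+o(1)$ at the time $T_1>0$ determined by
$$
kT_1=\sum_j\frac{\theta_je^{y_j(0)}}{a_jd_j}\big(1-e^{-d_jT_1}\big).
$$
Hence $kT_1\to B$.

*Stage 3: until $y_1$ rises to $\log\varpi$.* Predation is negligible while $y_1,y_2\le\log\varpi+O(1)$, so the truncated prey equation is logistic. Measure time from the start of this stage. For $t$ of order $1/h$, up to a negligible term,
$$
\int_0^tp_j\,dt=\int\frac{d\sigma}{(\sigma+ka_j)(1-\sigma)}=\frac{t-h^{-1/2}+\log\big(1+1/(ka_j)\big)}{1+ka_j}.
$$
The function $y_1$ is convex in time and starts at $-dT_1+O(1)$. It reaches $\log\varpi$ with speed $m-d+o(1)$, at a time $T_2$ with $kT_2\to dB/(m-d)$.

Since $p_1\ge p_2$, the same formula shows that $y_2-y_1$ stays bounded. So the truncation is valid throughout the stage. At its end, $1-\sigma$ is negligible, and
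$$
\begin{aligned}
y_2-y_1&=h(T_1+T_2)+m\int_0^{T_2}(p_2-p_1)\,dt+o(1)\\
&\longrightarrow\frac{KmB}{m-d}-m(a_2-a_1)\frac{dB}{m-d}-m\log\frac{a_2}{a_1}=Y_0 .
\end{aligned}
$$

*Stage 4: until $\sigma=1/2$.* Use the coordinates $(\sigma,\log x,y_2-y_1)$. The field is $O(h)$-close in $C^1$ to (16) together with $\frac d{dt}(y_2-y_1)=0$.

Take $\log x$ as the independent variable until $x$ reaches a small fixed value. This interval has length $O(h^{-1/2})$. On it $\sigma\ge3/4$, so the $\sigma$-equation is uniformly contracting. Consequently $\sigma$ converges in $C^1$ to its value on the unstable manifold of (16), while $y_2-y_1$ changes by $O(\sqrt h)$ in $C^1$. The remaining passage to $\sigma=1/2$ is a regular perturbation over a bounded time. ∎

**Existence.** Solutions of $x_1=x_0$, $Y=0$ give periodic orbits. The limiting equations have the solution
$$
x_0=x_*,\qquad K=K_0(\vartheta):=d(a_2-a_1)+\frac{(m-d)\log(a_2/a_1)}{B},
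$$
and their Jacobian in $(x_0,K)$ is invertible there.

By Lemma 5, for small $h$ there is an analytic solution curve over $\vartheta\in[0,1]$ that is $C^1$-close to this one. Since $K_0'>0$, it can be parametrized by $\kappa$. Its orbits are positive for $0<\vartheta<1$ and lie in the boundary planes at $\vartheta=0,1$. This is the connection.

**Stability.** The return map is
$$
(x_0,\vartheta)\mapsto\Big(x_1,\ \frac{\vartheta e^Y}{1-\vartheta+\vartheta e^Y}\Big).
$$
At our fixed points, the first row of its Jacobian is $o(1)$. The second row is $(0,1)+\vartheta(1-\vartheta)(Y_{x_0},Y_\vartheta)$. So the multiplier of smaller modulus satisfies $\mu_1=o(1)$, and
$$
(1-\mu_1)(1-\mu_2)=-\vartheta(1-\vartheta)\big(\partial_\vartheta Y_0+o(1)\big).
$$
Where $Y_0=0$, we have $\partial_\vartheta Y_0=m\log(a_2/a_1)\,\partial_\vartheta\log B$. Therefore, uniformly in $\vartheta$,
$$
\mu_2=1-(1+o(1))\;m\log\frac{a_2}{a_1}\cdot\frac{a_2-a_1}{a_2/\vartheta+a_1/(1-\vartheta)} .
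$$
The last fraction is positive on $(0,1)$ and tends to zero at both ends. Its maximum is $(a_2-a_1)/(\sqrt{a_1}+\sqrt{a_2})^2=\Theta(a_2/a_1)$.

If $\mathcal F<1$, then $|\mu_2|<1$ throughout $(0,1)$. If $\mathcal F>1$, then $|\mu_2|<1$ near both ends, while $\mu_2=1-2\mathcal F+o(1)$ at the maximum. Whenever $|\mu_2|>|\mu_1|$, the multiplier $\mu_2$ is real. So it passes through $-1$ and is less than $-1$ on a subinterval. ∎
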